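\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\hbar^{\frac12}}
\newcommand{\arXiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\begin{document}

\title[Super Loop Equations and Super Airy Structures]{A Short Proof of the Duality Between Super Loop Equations and Super Airy Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
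A theorem of Osuga identifies the solution of the untwisted or $\mu$-twisted abstract super loop equations with the free energy of a super Airy structure. We give a short proof, for both sectors at once and for arbitrary parameters. A conjugation turns each free current into a generating series of correlators plus a derivation, and two such currents applied to the constant function produce the loop equations. The identification needs no structure constants, residues, normal ordering or super Virasoro relations. We also prove existence directly, and correct two normalisations in the original statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
The Airy structures of Kontsevich and Soibelman \cite{KS} recast the topological recursion \cite{EO} as a system of differential equations. The two descriptions meet in the abstract loop equations \cite{BEO}, which bound the poles of certain quadratic expressions in the correlators. Supersymmetric versions of these notions were developed in \cite{SAS,BO2}.

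Motivated by the work \cite{BBCC} on Whittaker vectors, Osuga \cite{O} introduced untwisted and $\mu$-twisted super spectral curves. He attached to each curve a system of super loop equations and a super Airy structure. His main result \cite[Theorem 3.4]{O} says that their solutions have the same coefficients. This is what allows the super topological recursion to compute Gaiotto vectors for $\mathcal N=1$ superconformal blocks.

The proof in \cite{O} works in components. It computes five families of structure constants, turns the differential equations into recursions for coefficients, and matches these with residues of the loop equations. Many of the terms are referred to a parallel computation in \cite{BO2}. The conclusion then comes from the uniqueness theorem of \cite{SAS}, after the operators have been brought into normal form. We know of no other proof of this theorem.

For related statements there is a more efficient method, which is the closest precedent for ours. Borot, Kramer and Sch\"uler \cite{BKS} write the constraints as normally ordered products of conjugated currents, and extract each loop equation by iterated commutators. For derivations of loop equations from constraints in other settings, see \cite[Lemma 5.9]{BBCC} (unramified bosonic curves), \cite{BBD} (partial Airy ideals) and \cite[Theorem 5.9]{AKOO} (twisted modules and super Riemann surfaces). Hadasz and Hontarenko \cite{HH} describe super Airy structures by supercurrents, but do not match them with loop equations.

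\subsection{Goal of This Paper}
Our goal is to reduce Osuga's theorem to a product of two first order operators. Take any polarised family of correlators, whether or not it solves the loop equations. We show that a conjugation brings the bosonic and fermionic currents to the form
\[
W^B(z)+\hbar\,\delta^B_z,\qquad W^F(z)+\hbar\,\delta^F_z .
\]
Here $W^B,W^F$ are generating series of correlators with one entry at $z$, and the derivations $\delta^B_z,\delta^F_z$ insert a further entry. The identity
\begin{equation}\label{idea}
\bigl(W(z)+\hbar\,\delta_z\bigr)\bigl(W(w)+\hbar\,\delta_w\bigr)\cdot1=W(z)W(w)+\hbar\,\delta_zW(w)
\end{equation}
then gives the splitting terms and the genus-reducing terms of all the loop equations at once. Three features keep the argument short.
\begin{itemize}
\item We never extract an individual loop equation. We pass instead from correlators to series by an injective and multiplicative map. Its multiplicativity accounts for every sum over subsets, together with its fermionic sign.
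\item The currents stay at separate points, and we read off terms of total degree at most $-3$ in the stress tensor. The two singular propagators have no such terms. Hence nothing is reordered or regularised, even for the Ramond zero mode.
\item Uniqueness comes from a count of pole orders. The identification is therefore independent of the theory of Airy structures and of the super Virasoro relations.
\end{itemize}

The tools themselves are not new. The $\delta_z$ are the loop insertion operators of matrix models \cite{AJM}, used for supereigenvalue models in \cite{BO}. We conjugate whole currents as in \cite{BKS}, and point splitting is standard in conformal field theory. The pole count underlies \cite{BEO} and \cite[Proposition 2.7]{O}. Our existence proof is the induction of \cite{KS,SAS}, specialised to the operators at hand. What we contribute is the short route from these tools to the theorem.

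As printed, the definitions in \cite{O} need a factor $\frac12$ and a change of sign. We prove the theorem with these two corrections (Remarks~\ref{rem:half} and~\ref{rem:sign}), and with no restriction on the parameters.

\subsection{Organisation}
Section~\ref{sec:SLE} recalls the loop equations and shows that they have at most one solution. Section~\ref{sec:SAS} defines the differential operators and proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:ex} shows that the common solution exists, and Section~\ref{sec:con} concludes. Appendix~\ref{app} translates the notation of \cite{O} and shows that both corrections are needed.

\section{Super Loop Equations}\label{sec:SLE}

\subsection{Untwisted/$\mu$-twisted Super Spectral Curves}
Put $f=\frac12$ in the untwisted (Neveu--Schwarz) sector and $f=0$ in the $\mu$-twisted (Ramond) sector. Fermionic differentials in \cite{O} are multiples of a symbol $\Theta_z$ with $\Theta_z^2=z^{1-2f}dz$. Following a remark in \cite{BO2}, we write $\Theta_z=z^{\frac12-f}\sqrt{dz}$. We omit all powers of $dz$, so that differentials become formal series. We write $[z^p]$ for the coefficient of $z^p$, and $O(z^p)$ for a series with no exponent of $z$ below $p$.

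\begin{definition}[\cite{O}]
A \emph{super spectral curve} is given by $f$, an integer $N\geq1$, and complex numbers
\[
(\tau_l,Q_l)_{l\geq1-N},\qquad (D_k)_{1\leq k\leq N},\qquad(\phi_{kl})_{k,l\geq1},\qquad(\psi_{kl})_{k,l\geq0}
\]
such that $\tau_{1-N}\neq0$, $\phi_{kl}=\phi_{lk}$ and
\begin{equation}\label{psi}
\psi_{00}=0,\qquad\psi_{kl}+\psi_{lk}+(1-2f)\psi_{0k}\psi_{0l}=0 .
\end{equation}
\end{definition}

Throughout, $r$ and $s$ range over $\Z+f$. The polarised bases are
\begin{align*}
\xi_l(z)&=z^{l-1}\quad(l\geq0),&
\xi_{-l}(z)&=z^{-l-1}+\sum_{k\geq1}\frac{\phi_{lk}}{l}z^{k-1}\quad(l\geq1),\\
\eta_r(z)&=z^{r-\frac12}\quad(r>0),&
\eta_{-j-f}(z)&=z^{-j-f-\frac12}+\sum_{k\geq0}\psi_{jk}z^{k+f-\frac12}\quad(j\geq0).
\end{align*}
The \emph{unstable} correlators are
\begin{equation}\label{unstable}
\begin{aligned}
\omega_{0,1|0}(z)&=\sum_{l\geq1-N}\tau_l\xi_l(z),&
\omega_{0,2|0}(z,w|)&=\sum_{l\geq1}l\,\xi_l(z)\xi_{-l}(w),\\
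\omega_{\frac12,1|0}(z)&=\sum_{l\geq1-N}Q_l\xi_l(z),&
\omega_{0,0|2}(|z,w)&=\sum_{r>0}\eta_r(z)\eta_{-r}(w)+(\tfrac12-f)\eta_0(z)\eta_0(w).
\end{aligned}
\end{equation}
The last term is absent when $f=\frac12$. The two bidifferentials are expanded for $|z|<|w|$, because the loop equations concern the limit $z\to0$. Note that $\omega_{0,1|0}$ has a pole of order exactly $N$.

\subsection{Abstract Super Loop Equations}
Call $2g+n+2m$ the \emph{level} of a correlator $\omega_{g,n|2m}$, where $2g,n,m\in\Z_{\geq0}$ and $n+m\geq1$. A \emph{polarised family} consists of finite sums
\begin{equation}\label{expand}
\omega_{g,n|2m}(I|J)=\sum_{\substack{i_1,\dots,i_n\geq1\\ j_1,\dots,j_{2m}\geq0}}
\hat F_{g,n|2m}(i_1,\dots,i_n|j_1,\dots,j_{2m})\prod_{k=1}^n\xi_{-i_k}(z_k)\prod_{l=1}^{2m}\eta_{-j_l-f}(u_l),
\end{equation}
one for each $(g,n,m)$ of level at least $3$. They are symmetric in $I=(z_1,\dots,z_n)$ and antisymmetric in $J=(u_1,\dots,u_{2m})$. We call them \emph{stable}, and complete the family by \eqref{unstable}. We write $\omega_g$ when $n$ and $m$ are clear from the entries. It is zero if $g<0$ or if the number of fermionic entries is odd.

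Define
\begin{align}
\cQ^B_g(z;I|J)={}&\frac12\Bigl(\omega_{g-1}(z,w,I|J)-\partial_z\omega_{g-1}(I|z,w,J)\Bigr)\Big|_{w=z}
+\frac{Q_0}2\,\partial_z\omega_{g-\frac12}(z,I|J)\nonumber\\
&+\frac12\sum(-1)^\rho\,\omega_{g_1}(z,I_1|J_1)\,\omega_{g_2}(z,I_2|J_2)\nonumber\\
&+\frac12\sum(-1)^\rho\,\bigl(\partial_z\omega_{g_1}(I_1|z,J_1)\bigr)\,\omega_{g_2}(I_2|z,J_2),\label{QB}\\
\cQ^F_g(z;I|J)={}&\omega_{g-1}(z,I|z,J)+Q_0\,\partial_z\omega_{g-\frac12}(I|z,J)\nonumber\\
&+\sum(-1)^\rho\,\omega_{g_1}(z,I_1|J_1)\,\omega_{g_2}(I_2|z,J_2).\label{QF}
\end{align}
The sums run over $g_1+g_2=g$ and over splittings $I=I_1\sqcup I_2$, $J=J_1\sqcup J_2$ into subsequences. The sign $(-1)^\rho$ is that of the permutation taking $J$ to $(J_1,J_2)$. We call $(g,|I|,|J|)$ the \emph{type}, and we call the five types
\begin{equation}\label{exc}
(0,0,0),\quad(\tfrac12,0,0),\quad(1,0,0),\quad(0,1,0),\quad(0,0,1)
\end{equation}
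\emph{exceptional}. For type $(1,0,0)$ the first bracket in \eqref{QB} is undefined at $w=z$, and we omit it.

\begin{definition}[{\cite[Definition 2.6]{O}}]\label{def:SLE}
A polarised family solves the \emph{abstract super loop equations} if $\omega_{1,1|0}$ equals $\omega^D:=\sum_{k=1}^ND_k\xi_{-k}$ and, for every non-exceptional type,
\begin{equation}\label{SLE}
\cQ^B_g(z;I|J)=O(z^{-N-1}),\qquad\cQ^F_g(z;I|J)=O(z^{-N-f-\frac12}).
\end{equation}
\end{definition}

\begin{remark}\label{rem:half}
In \cite{O}, the term $\omega_{g-1}(z,z,I|J)$ and the second line of \eqref{QB} are printed without the factor $\frac12$. The proof there uses our normalisation, since it counts the product $\omega_{0,1|0}\,\omega_g$ once.
\end{remark}

\begin{proposition}\label{prop:unique}
At most one polarised family solves the abstract super loop equations.
\end{proposition}
\begin{proof}
Suppose that two solutions differ, and let $\Delta\neq0$ be the difference of their correlators $\omega_{g,n|2m}$ at the lowest possible level. Then $(g,n,m)\neq(1,1,0)$.

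If $n\geq1$, consider $\cQ^B$ of type $(g,n-1,2m)$. Apart from $\omega_{0,1|0}(z)\,\omega_g(z,I|J)$, it involves only correlators of lower level. Hence $\Delta(z,I|J)=O(z^{-1})$. But a nonzero combination of the $\xi_{-i}(z)$, $i\geq1$, has a pole of order at least $2$.

If $n=0$, the same argument with $\cQ^F$ gives $\Delta(|z,J)=O(z^{-f-\frac12})$. So only $\eta_{-f}$ occurs in the first entry of $\Delta$, and by antisymmetry the same holds in every entry. There are $2m\geq2$ entries, so antisymmetry forces $\Delta=0$.
\end{proof}

\section{Super Airy Structures}\label{sec:SAS}

\subsection{Super Virasoro Type}
Take even variables $\hh,x^1,x^2,\dots$ and odd variables $\theta^0,\theta^1,\dots$, all of degree $1$. Let $\cA_d$ be the space of homogeneous polynomials of degree $d$, and put $\cA_{\geq d}=\prod_{e\geq d}\cA_e$ and $\cA=\cA_{\geq0}$. Derivatives act from the left. Put $t_l=\tau_l+\hh Q_l$, with $t_l=0$ for $l\leq-N$. The modes are
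\[
J_a=\hbar\partial_{x^a},\quad J_{-a}=ax^a\quad(a>0),\qquad
\Gamma_r=\hbar\partial_{\theta^{r-f}},\quad\Gamma_{-r}=\theta^{r-f}\quad(r>0),
\]
together with $J_0=t_0$ and, if $f=0$, $\Gamma_0=\frac12\theta^0+\hbar\partial_{\theta^0}$. They satisfy
\begin{equation}\label{free}
[J_a,J_b]=\hbar a\,\delta_{a+b,0},\qquad[J_a,\Gamma_r]=0,\qquad\{\Gamma_r,\Gamma_s\}=\hbar\,\delta_{r+s,0}.
\end{equation}

Let $J(z)=\sum_aJ_az^{-a-1}$ and $\Gamma(z)=\sum_r\Gamma_rz^{-r-\frac12}$. For a series in $z$ and $w$, let $[\,\cdot\,]_p$ be the sum of the coefficients of all monomials of total degree $p$. For $n,r>0$, the super Virasoro operators are
\begin{equation}\label{LG}
\begin{aligned}
L_n&=\tfrac12\Bigl[J(z)J(w)+\partial_z\Gamma(z)\,\Gamma(w)+\hh Q_0\,\partial_zJ(z)\Bigr]_{-n-2},\\
G_r&=\Bigl[J(z)\Gamma(w)+\hh Q_0\,\partial_z\Gamma(z)\Bigr]_{-r-\frac32}.
\end{aligned}
\end{equation}
Any two modes multiplied here supercommute, so normal ordering would have no effect. Let $\Phi=e^Xe^Y$, where
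\[
X=-\frac1\hbar\sum_{l=1}^{N-1}\frac{t_{-l}}lJ_{-l},\qquad
Y=\frac1\hbar\Bigl(\sum_{l\geq1}\frac{t_l}lJ_l+\sum_{k,l\geq1}\frac{\phi_{kl}}{2kl}J_kJ_l+\sum_{k,l\geq0}\frac{\psi_{kl}}2\Gamma_{k+f}\Gamma_{l+f}\Bigr).
\]
As usual, conjugation by $e^X$ means applying $e^{\operatorname{ad}X}$ to each mode, and likewise for other exponentials. The super Airy structure of \cite{O} consists of the operators
\begin{equation}\label{HK}
H_i=\Phi L_{N+i-1}\Phi^{-1}-c_i,\qquad K_i=\Phi G_{N+i+f-1}\Phi^{-1}\qquad(i\geq1),
\end{equation}
with the constants
\begin{equation}\label{c}
c_i=\frac12\sum_{\substack{1\leq k,l\leq N-1\\ k+l=N+i-1}}t_{-k}t_{-l}+\hbar\sum_{k=0}^{N-i}\tau_{k-N+1}D_{i+k}.
\end{equation}

\begin{remark}\label{rem:sign}
The $D$-term is printed with the opposite sign in \cite{O}. Our sign is the one that gives $F_{1,1|0}(i)=D_i$, as the proof there requires.
\end{remark}

A \emph{potential} is an even element $S\in\cA_{\geq3}$ that vanishes at $x=\theta=0$. We expand it as
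\begin{equation}\label{S}
S=\sum_{g,n,m}\frac{\hbar^g}{n!\,(2m)!}\sum_{i,j}F_{g,n|2m}(i_1,\dots,i_n|j_1,\dots,j_{2m})\,x^{i_1}\cdots x^{i_n}\theta^{j_1}\cdots\theta^{j_{2m}},
\end{equation}
with coefficients symmetric in the $i_k$ and antisymmetric in the $j_l$. Put $H_i^S=e^{-S/\hbar}H_ie^{S/\hbar}$ and $K_i^S=e^{-S/\hbar}K_ie^{S/\hbar}$. We call $S/\hbar$ a \emph{free energy} if the operators \eqref{HK} annihilate $e^{S/\hbar}$, that is, if
\begin{equation}\label{constraints}
H_i^S\cdot1=K_i^S\cdot1=0\qquad(i\geq1).
\end{equation}
Vanishing at $x=\theta=0$ only fixes an additive constant. Polynomiality in each degree gives a meaning to the infinite sums of derivatives in \eqref{HK}.

\subsection{Generating Series}
Setting $F=\hat F$ in \eqref{expand} and \eqref{S} defines a bijection between polarised families and potentials. Fix a family and its potential $S$. We do not assume that they solve any equation.

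Let $A_g(I|J)$ be any collection of finite sums of the shape \eqref{expand}, symmetric in $I$ and antisymmetric in $J$, where now $n=|I|$ and $k=|J|$ are arbitrary. Denote its coefficients by $A_g(i|j)$, and set
\[
\langle A\rangle=\sum_{g,n,k}\frac{\hbar^g}{n!\,k!}\sum_{i,j}A_g(i_1,\dots,i_n|j_1,\dots,j_k)\,x^{i_1}\cdots x^{i_n}\theta^{j_1}\cdots\theta^{j_k}\in\cA .
\]
This series determines $A$, and different types contribute different monomials. If $A$ also depends on $z$ or $w$, we apply $\langle\,\cdot\,\rangle$ to each coefficient in these variables. Define the derivations
\[
\delta^B_z=\sum_{i\geq1}\xi_{-i}(z)\,\partial_{x^i},\qquad\delta^F_z=\sum_{j\geq0}\eta_{-j-f}(z)\,\partial_{\theta^j}.
\]

\begin{lemma}\label{lem:rules}
For any two such collections $A$ and $B$,
\begin{gather}
\Bigl\langle\sum(-1)^\rho A_{g_1}(I_1|J_1)B_{g_2}(I_2|J_2)\Bigr\rangle=\langle A\rangle\langle B\rangle,\label{product}\\
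\delta^B_z\langle A\rangle=\langle A_g(z,I|J)\rangle,\qquad\delta^F_z\langle A\rangle=\langle A_g(I|z,J)\rangle.\label{insert}
\end{gather}
\end{lemma}
\begin{proof}
Moving the $\theta$'s of $J_1$ in front of those of $J_2$ cancels $(-1)^\rho$. So the $\binom n{n_1}\binom k{k_1}$ splittings with $|I_1|=n_1$ and $|J_1|=k_1$ contribute equally, which gives \eqref{product}. In \eqref{insert}, the $n$ (respectively $k$) terms of the Leibniz rule are equal by symmetry (respectively antisymmetry).
\end{proof}

Put $W^B(z)=\langle\omega_g(z,I|J)\rangle$ and $W^F(z)=\langle\omega_g(I|z,J)\rangle$, with the unstable correlators included. Write $y=\sum_lt_l\xi_l=\omega_{0,1|0}+\hh\omega_{\frac12,1|0}$. By \eqref{unstable} and \eqref{insert},
\begin{equation}\label{W}
W^B=y+\sum_{l\geq1}lx^l\xi_l+\delta^B_zS,\qquad
W^F=\sum_{r>0}\theta^{r-f}\eta_r+(\tfrac12-f)\theta^0\eta_0+\delta^F_zS .
\end{equation}
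Let $J^S,\Gamma^S,L_n^S,G_r^S$ be the conjugates of $J,\Gamma,L_n,G_r$ by $e^{-S/\hbar}\Phi$. Thus $H_i^S=L^S_{N+i-1}-c_i$ and $K_i^S=G^S_{N+i+f-1}$.

\begin{lemma}\label{lem:currents}
We have $J^S(z)=W^B(z)+\hbar\,\delta^B_z$ and $\Gamma^S(z)=W^F(z)+\hbar\,\delta^F_z$.
\end{lemma}
\begin{proof}
By \eqref{free}, the only brackets of $X$ or $Y$ with a mode that can be nonzero are, for $a\geq1$ and $j\geq0$,
\[
[X,J_a]=t_{-a},\qquad[Y,J_{-a}]=t_a+\sum_{k\geq1}\frac{\phi_{ka}}kJ_k,\qquad
[Y,\Gamma_{-j-f}]=\sum_{k\geq0}\frac{\psi_{kj}-\psi_{jk}}2\,\Gamma_{k+f}.
\]
A second bracket with $Y$ can act only on $\Gamma_0$. Since $\psi_{k0}=-\psi_{0k}$, we get
\[
[Y,[Y,\Gamma_{-j-f}]]=-(1-2f)\sum_{k\geq0}\psi_{0j}\psi_{0k}\Gamma_{k+f},
\]
and the third bracket vanishes because $\psi_{00}=0$. By \eqref{psi}, $\Phi$ therefore conjugates $\Gamma_{-j-f}$ to $\Gamma_{-j-f}+\sum_k\psi_{kj}\Gamma_{k+f}$. Collecting the coefficient of each mode gives
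\[
\Phi J(z)\Phi^{-1}=y(z)+\sum_{a\neq0}J_a\,\xi_{-a}(z),\qquad\Phi\Gamma(z)\Phi^{-1}=\sum_r\Gamma_r\,\eta_{-r}(z).
\]
By \eqref{W}, this is the claim for $S=0$. Conjugation by $e^{-S/\hbar}$ replaces $\hbar\delta_z$ by $\hbar\delta_z+\delta_zS$, which gives the general case.
\end{proof}

The conjugated modes still satisfy \eqref{free}. By the lemma they never lower the degree, and those of large enough index annihilate a given element modulo a given $\cA_{\geq d}$. So the sums defining $L_n^S$ and $G_r^S$ are finite in each degree when applied to an element of $\cA$.

\subsection{The Duality}

\begin{theorem}[{cf.\ \cite[Theorem 3.4]{O}}]\label{thm:main}
Fix any untwisted or $\mu$-twisted super spectral curve.
\begin{enumerate}
\item A polarised family with potential $S$ solves the abstract super loop equations if and only if $S/\hbar$ is a free energy of \eqref{HK}.
\item Let $F$ be the coefficients of a free energy, and $\hat F$ those of a polarised solution of the abstract super loop equations. Then, for all $g,n,m$ and all indices,
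\[
\hat F_{g,n|2m}(i_1,\dots,i_n|j_1,\dots,j_{2m})=F_{g,n|2m}(i_1,\dots,i_n|j_1,\dots,j_{2m}).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Derivations annihilate $1$. So Lemma~\ref{lem:currents} and \eqref{insert} give $J^S(z)\cdot1=W^B(z)$, $\Gamma^S(z)\cdot1=W^F(z)$ and
\begin{align*}
J^S(z)J^S(w)\cdot1&=W^B(z)W^B(w)+\langle\omega_{g-1}(w,z,I|J)\rangle,\\
\Gamma^S(z)\Gamma^S(w)\cdot1&=W^F(z)W^F(w)+\langle\omega_{g-1}(I|w,z,J)\rangle,\\
J^S(z)\Gamma^S(w)\cdot1&=W^B(z)W^F(w)+\langle\omega_{g-1}(z,I|w,J)\rangle.
\end{align*}
Substitute these into \eqref{LG}. By \eqref{unstable}, every monomial of $\omega_{0,2|0}(w,z|)$ and of $\partial_z\omega_{0,0|2}(|w,z)$ has total degree at least $-2$. These two terms thus contribute nothing to $L_n^S\cdot1$ for $n\geq1$. In the remaining terms, the exponents of $z$ and $w$ are bounded below in each degree of $\cA$. For them, $[\,\cdot\,]_p$ is the coefficient of $z^p$ at $w=z$. By \eqref{product} and the (anti)symmetry of stable correlators, we obtain exactly the expressions \eqref{QB} and \eqref{QF}:
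\begin{equation}\label{master}
L_n^S\cdot1=[z^{-n-2}]\langle\cQ^B\rangle,\qquad G_r^S\cdot1=[z^{-r-\frac32}]\langle\cQ^F\rangle\qquad(n,r>0).
\end{equation}

It remains to separate the exceptional types \eqref{exc}. They contribute $O(z^{-N+f-\frac12})$ to $\langle\cQ^F\rangle$. To $\langle\cQ^B\rangle$ they contribute
\[
\tfrac12y^2+\hbar\,\omega_{0,1|0}\,\omega_{1,1|0}+\tfrac12\hh Q_0\,\partial_zy+\omega_{0,1|0}\sum_{l\geq1}lx^l\xi_l ,
\]
and the last two terms are $O(z^{-N-1})$. Since $y=\sum_{k=0}^{N-1}t_{-k}z^{-k-1}+O(1)$ and $\omega^D=\sum_{k=1}^ND_kz^{-k-1}+O(1)$, formula \eqref{c} says that
\[
c_i=[z^{-N-i-1}]\bigl(\tfrac12y^2+\hbar\,\omega_{0,1|0}\,\omega^D\bigr).
\]
Let a prime denote the sum over non-exceptional types. Then \eqref{master} gives, for all $i\geq1$,
\begin{equation}\label{final}
\begin{aligned}
H_i^S\cdot1&=[z^{-N-i-1}]\Bigl(\langle\cQ^B\rangle'+\hbar\,\omega_{0,1|0}\,(\omega_{1,1|0}-\omega^D)\Bigr),\\
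K_i^S\cdot1&=[z^{-N-i-f-\frac12}]\langle\cQ^F\rangle'.
\end{aligned}
\end{equation}
The right-hand sides vanish if and only if they vanish type by type. For the non-exceptional types this is \eqref{SLE}. For type $(1,0,0)$ it says $\omega_{1,1|0}-\omega^D=O(z^{-1})$, which means $\omega_{1,1|0}=\omega^D$. This proves (1).

By (1), the family with coefficients $F$ solves the loop equations. Proposition~\ref{prop:unique} now gives (2).
\end{proof}

\section{Application to Existence}\label{sec:ex}

The existence of a free energy is deduced in \cite{O} from \cite[Theorem 2.10]{SAS}. To be self-contained we prove it here, by the induction of \cite{KS}. The only outside input is the classical free field realisation of the super Virasoro algebra (see e.g.\ \cite{IK}): for positive indices, the relations \eqref{free} imply
\begin{equation}\label{SVir}
[L_m,L_n]=\hbar(m-n)L_{m+n},\quad[L_n,G_r]=\hbar\bigl(\tfrac n2-r\bigr)G_{n+r},\quad\{G_r,G_s\}=2\hbar L_{r+s}.
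\end{equation}
These relations are preserved by conjugation.

\begin{proposition}\label{prop:exist}
The operators \eqref{HK} have a free energy.
\end{proposition}
\begin{proof}
List the $H_i$ and $K_i$ together as $(T_\alpha)$, with parities $|\alpha|$. When two of them are bracketed, only operators $L_n$ with $n\geq2N$ and $G_r$ with $r\geq2N+f$ occur on the right of \eqref{SVir}. Since $c_i=0$ for $i>N$, each supercommutator of $T_\alpha^S$ and $T_\beta^S$ is a complex multiple of some $\hbar T^S_\gamma$.

Each $T_\alpha$ is at most quadratic in $\hh,x,\theta,\hbar\partial$. Its terms without derivatives have degree $2$, by \eqref{final} with $S=0$. By Lemma~\ref{lem:currents}, its part of degree $1$ is therefore the relevant coefficient of $\hbar\,\omega_{0,1|0}(z)\,\delta_z$. If $\omega_{0,1|0}=\sum_{k\geq0}C_kz^{k-N}$, this is $\hbar\sum_kC_k\partial_{x^{i+k}}$ for $H_i$ and $\hbar\sum_kC_k\partial_{\theta^{i+k}}$ for $K_i$. As $C_0\neq0$, we may keep $\theta^0$ and define new variables by
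\[
x^l=\sum_{i=1}^lC_{l-i}\,\tilde x^i,\qquad\theta^l=\sum_{i=1}^lC_{l-i}\,\tilde\theta^i\qquad(l\geq1).
\]
List the $\tilde x^i$ and $\tilde\theta^i$ as $(v^\alpha)$, and put $\partial_\alpha=\partial/\partial v^\alpha$. Then $T_\alpha-\hbar\partial_\alpha$ is homogeneous quadratic.

Now $T_\alpha^S$ arises from $T_\alpha$ by the substitution $\hbar\partial\mapsto\hbar\partial+\partial S$. Hence $T_\alpha^S-\hbar\partial_\alpha$ raises the degree by at least $2$. For the same reason, for any potential $P\in\cA_{d+1}$,
\begin{equation}\label{perturb}
T_\alpha^{S+P}\cdot1\equiv T_\alpha^S\cdot1+\partial_\alpha P\pmod{\cA_{\geq d+1}}.
\end{equation}

Suppose that $d\geq2$ and that all $T^S_\alpha\cdot1$ lie in $\cA_{\geq d}$. This holds for $S=0$ and $d=2$. Let $e_\alpha$ be their parts of degree $d$. Only finitely many are nonzero, because in each degree the series in \eqref{final} have poles of finite order. Apply the supercommutator of $T_\alpha^S$ and $T_\beta^S$ to $1$. The result lies in $\hbar\cA_{\geq d}\subset\cA_{\geq d+2}$, so its part of degree $d+1$ vanishes:
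\[
\partial_\alpha e_\beta=(-1)^{|\alpha||\beta|}\partial_\beta e_\alpha .
\]
Put $p=\sum_\alpha v^\alpha e_\alpha$ and $E=\sum_\alpha v^\alpha\partial_\alpha$. Then $\partial_\beta p=(1+E)e_\beta$ and $\partial_\beta E=(1+E)\partial_\beta$. Every monomial of $p$ contains some $v^\alpha$, so $P=-E^{-1}p$ is a well-defined potential in $\cA_{d+1}$, and $\partial_\beta P=-e_\beta$. By \eqref{perturb}, all $T_\alpha^{S+P}\cdot1$ lie in $\cA_{\geq d+1}$. The sum of the successive corrections $P$ is a potential satisfying \eqref{constraints}.
\end{proof}

Together with Theorem~\ref{thm:main} and Proposition~\ref{prop:unique}, this gives:

\begin{corollary}
Every untwisted or $\mu$-twisted super spectral curve has exactly one free energy and exactly one polarised solution of the abstract super loop equations. Their coefficients agree.
\end{corollary}

\section{Conclusion}\label{sec:con}

The duality of \cite{O} follows from \eqref{master}, which holds for every polarised family and comes from the product \eqref{idea}. The constants $c_i$ remove the exceptional types and prescribe $\omega_{1,1|0}$. The super Virasoro relations are needed only for existence. For $N=1$ and $\Phi=1$, the constraints on $Z=e^{S/\hbar}$ read $L_1Z=\hbar\tau_0D_1Z$ and $L_nZ=G_rZ=0$ for $n\geq2$, $r\geq1+f$. This is the case applied to Gaiotto vectors in \cite{O}.

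We have not treated sectors with a twisted boson, such as that of \cite{BO2}. There the constraints include $L_0$, so the propagators can no longer be discarded by their degree alone.

\appendix
\section{Comparison of Conventions}\label{app}

\subsection{Notation}
Our $K_i$ is called $F_i$ in \cite{O}. We read the condition $\tau_{N-1}\neq0$ there as $\tau_{1-N}\neq0$, as in \cite[Appendix A.1]{O}, and the summation range $i_k>1$ as $i_k\geq1$. The fermionic part of $L_n$ is $\frac12\sum_{r+s=n}(\frac n2-r)\Gamma_r\Gamma_s$ in \cite{O} and $-\frac12\sum_{r+s=n}(r+\frac12)\Gamma_r\Gamma_s$ in \eqref{LG}. These agree because $\sum_{r+s=n}\Gamma_r\Gamma_s=0$ for $n\geq1$.

The operator $\mathcal D_z$ of \cite{O} differentiates the coefficient of $dz$ or of $\Theta_z$. In our notation it is $\partial_z$ on a bosonic entry and $\partial_z-\frac{1-2f}{2z}$ on a fermionic one. In the expression $\mathcal Q^{BF}$ of \cite{O}, the extra term cancels the explicit $\frac{1-2f}2d\xi_0$. In $\mathcal Q^{FF}$ it multiplies
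\[
\omega_{g-1}(I|z,z,J)\qquad\text{and}\qquad\sum(-1)^\rho\omega_{g_1}(I_1|z,J_1)\,\omega_{g_2}(I_2|z,J_2).
\]
The first vanishes by antisymmetry. The second vanishes because $|J_1|$ and $|J_2|$ are odd, so that exchanging the two factors reverses the sign. Thus $\cQ^F=\mathcal Q^{BF}$ and, after the correction in Remark~\ref{rem:half}, $\cQ^B=\mathcal Q^{BB}+\mathcal Q^{FF}$. The spaces $z^{-N-1}V_z^{B+}\otimes V_z^{B+}$ and $z^{-N-1}V_z^{B+}\otimes V_z^{F+}$ of \cite{O} give the two bounds in \eqref{SLE}.

\subsection{The Two Corrections}
Take $f=\frac12$, $N=1$, $\tau_l=\delta_{l,0}$, $Q_l=Q\delta_{l,0}$, $\phi=\psi=0$ and $D_1=D$, with $QD\neq0$. Then $\Phi=1$, and $L_1$ equals $\hbar\partial_{x^1}$ plus terms with a left factor $x^a$ or $\theta^j$. At $x=\theta=0$, the constraint $H_1^S\cdot1=0$ gives
\[
F_{g,1|0}(1)=D\,\delta_{g,1}.
\]
With the printed sign it would give $-D\,\delta_{g,1}$, whereas $\hat F_{1,1|0}(1)=D$. So the sign in Remark~\ref{rem:sign} is needed.

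Now drop the two factors $\frac12$ named in Remark~\ref{rem:half}. The equations of types $(\frac12,1,0)$ and $(\frac12,0,1)$ force $\omega_{\frac12,2|0}=\omega_{\frac12,0|2}=0$, by the pole count in Proposition~\ref{prop:unique}. The equation of type $(\frac32,0,0)$ then reads
\[
2z^{-1}\omega_{\frac32,1|0}(z)+2QDz^{-3}-QDz^{-3}=O(z^{-2}).
\]
Any solution would have $\hat F_{\frac32,1|0}(1)=-\frac12QD$, whereas $F_{\frac32,1|0}(1)=0$ for either sign. With the factors $\frac12$ restored, the two terms in $QD$ cancel.

\end{document}
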